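\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}[1]{\trivlist\item[\hskip\labelsep{\bf #1}]\ignorespaces}{\hfill$\square\qquad$\endtrivlist}
\newenvironment{rbox}{\begin{remark}\em}{\hfill$\square\qquad$\end{remark}}

\begin{document}
\title{Quasi-polynomial reconstruction of physical maps from the lengths of anchored clones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the probed partial digest problem, one measures the lengths of all the clones that contain a given anchor, and one asks for the positions of their endpoints. We prove that at most $\exp(O(\log^4G))$ maps fit the data, where $G$ bounds the number of clones and their lengths. A deterministic algorithm lists all these maps within the same bound on its running time, whereas exhaustive search is exponential in a power of $G$. Under Lehmer's conjecture, $n$ clones of arbitrary lengths fit at most $\exp(O(\log^3n))$ maps. Finally, when several sites may share a position, we show that the number of maps has no polynomial bound, even for data produced by evenly spaced sites.
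\end{abstract}

\section*{Introduction}

A physical map of a DNA molecule records the positions of landmarks along it. It is built from fragments of the molecule, the clones, and from short markers, the anchors, which single out the clones that contain them. Stochastic models such as those of Lander and Waterman (1988) and Arratia et al.\ (1991) predict how much of a genome the clones cover. Piau (2005) takes the positions of the anchored clones as given and describes the fluctuations of the part that they leave uncovered. An experiment does not provide these positions, however. They must be inferred from indirect data, and this raises two questions: how many maps are compatible with the data, and how fast can one find them?

We study these questions for the classical experiment that measures the lengths of the anchored clones, the probed partial digest. An enzyme cuts copies of the molecule at some of its restriction sites, so that every pair of sites bounds a clone. One selects the clones that contain a fixed anchor and records their lengths, with multiplicities. If the sites lie at integer distances $a_i$ to the left of the anchor and $b_j$ to its right, the outcome is the multiset of the sums $a_i+b_j$. After subtracting the shortest length, one may measure each side from its site nearest to the anchor.

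Accordingly, a \emph{map} is a pair $(A,B)$ of polynomials with nonnegative integer coefficients and nonzero constant terms. The coefficients count the sites at each position, on the left and on the right. The map is \emph{simple} if every coefficient is $0$ or $1$. Its \emph{spectrum} is the product $E:=AB$. Thus $n:=E(1)$ is the number of anchored clones, and $N:=\deg E$ is the difference between the longest and the shortest length. We assume that $N\ge1$, and we write $s(E)$ for the number of maps with spectrum $E$.

When there is no anchor and all the clones are measured, the data are of the form $f(x)f(1/x)$. Rosenblatt and Seymour (1982) treat that problem by factoring, and Lemke et al.\ (2003) show that it has polynomially many solutions, which can be found in time polynomial in the length of the molecule. The reason is that self-reciprocal factors must be shared equally between $f(x)$ and $f(1/x)$, and that the other factors are few by a theorem of Smyth (1971).

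With an anchor this symmetry disappears, and each cyclotomic factor of $E$ may go to either side. Such factors can be numerous: $1+x+\cdots+x^N$ has at least $N^{c/\log\log N}$ of them for infinitely many $N$. Newberg and Naor (1993) showed that $n$ lengths can fit $n^t$ simple maps for every $t<\zeta^{-1}(2)\approx1.73$; see also Pevzner (2000). We know of no earlier upper bound, on the number of maps or on the time needed to find one, that improves substantially on exhaustive search. One can try all the subsets of the irreducible factors of $E$, or all the candidates for the side with fewer sites, the latter at a cost of $\exp(O(\sqrt n\log n))$. Two neighbouring problems are NP-hard. These are the version in which multiplicities are not recorded (Kim and Roush 2005), and the decomposition of a finite probability distribution whose weights are written in binary (Bausch and Cubitt 2016).

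Our main result gives a quasi-polynomial answer to both questions. Let $k(E)$ denote the number of irreducible factors of $E$ in $\Z[x]$ that are not cyclotomic, counted with multiplicity and including the prime constants. Logarithms are natural, and the letter $c$, without an index, denotes positive absolute constants.

\begin{theorem}[General case]
\label{t.g}
\textbf{\em (1)}
For every spectrum $E$,
$$
s(E)\le 2^{k(E)}\,(2n)^{64\log^2n}.
$$

\textbf{\em (2)}
A deterministic algorithm lists all the maps with spectrum $E$. Its running time is at most the right-hand side of (1) times a polynomial in $n$ and $N$.

\textbf{\em (3)}
Let $G:=\max\{n,N,16\}$. The number of maps and the running time are both at most
$$
\exp\left(c\,\frac{(\log G)^4}{(\log\log G)^3}\right).
$$
\end{theorem}

One can then select from the list the simple maps, or those with a prescribed number of sites on each side. In particular, the probed partial digest problem is not NP-hard in the strong sense, unless every problem in NP can be solved in quasi-polynomial time. In the count of the maps, $N$ enters only through $k(E)$, hence the following consequence.

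\begin{corollary}[Arbitrary lengths]
\label{c.l}
If the conjecture of Lehmer (1933), recalled in section~\ref{ss.if}, holds, then $s(E)\le\exp(c\log^3n)$ for every spectrum $E$, whatever its degree.
\end{corollary}

Our second result shows that a polynomial bound on $s(E)$ is impossible. It concerns the homogeneous map, which has $M$ evenly spaced sites on each side of the anchor.

\begin{theorem}[Homogeneous case]
\label{t.h}
Let $E_M:=(1+x+\cdots+x^{M-1})^2$ and $n:=M^2$. For infinitely many $M$,
$$
s(E_M)\ge n^{c\log\log n/\log\log\log n}.
$$
Hence no algorithm lists all the maps of a spectrum in time polynomial in $n$ and $N$.
\end{theorem}

Since $k(E_M)=0$, theorem~\ref{t.g} also gives $s(E_M)\le\exp(c\log^3n)$ unconditionally. The maps with spectrum $E_M$ are the pairs of dice, with any numbers of faces, whose sum is distributed like the sum of two ordinary dice with $M$ faces. See Gallian and Rusin (1979) for the classical case, where the number of faces is kept fixed.

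Three questions are not settled here. Our running time is quasi-polynomial in the lengths, and not in their numbers of digits. The bound in terms of $n$ alone is conditional. Finally, the maps built for theorem~\ref{t.h} have multiple sites on one side, so the number of simple maps may still be polynomial.

The new point in theorem~\ref{t.g} is the treatment of the cyclotomic factors. On the unit circle, the functions $\log|A(1)/A|$ and $\log|B(1)/B|$ are nonnegative, and their sum is a known function whose mean is at most $\log n$. This domination is classical in the arithmetic of probability laws, see Linnik and Ostrovskii (1977). We deduce from it that $O(\log^2n)$ indices suffice to predict the relevant Fourier coefficients of $\log|A|$ within $1/4$. This step uses the iteration behind the perceptron bound of Novikoff (1962) and the weak regularity lemma of Frieze and Kannan (1999). Integrality then turns the predictions into exact values. As in Lemke et al., the remaining factors are controlled by their Mahler measure.

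Section~\ref{s.mp} collects the facts on polynomials that we need. Section~\ref{s.nm} bounds the number of maps and section~\ref{s.r} describes the algorithm. Section~\ref{s.hc}, which can be read independently, proves theorem~\ref{t.h}.

\section{Maps and polynomials}
\label{s.mp}

\subsection{Notations}
\label{ss.n}
For a function $f$ on the unit circle, $\int f$ denotes the mean value $(2\pi)^{-1}\int_0^{2\pi}f(\ee^{\ii\theta})\,\dd\theta$. For every integer $j\ge0$, let
$$
\varphi_j(\ee^{\ii\theta}):=2\cos(j\theta).
$$
The coefficient of $x^j$ in a power series $F$ is denoted by $F[j]$.

Let $S$ be the set of the integers $j\ge1$ such that $E[j]\ne0$. It has at most $n-1$ elements. If $(A,B)$ is a map with spectrum $E$, then $E[j]\ge A[j]\,B[0]\ge A[j]$. Hence
\begin{equation}
\label{e.s}
A[j]=0\quad\mbox{for every $j\ge1$ outside $S$.}
\end{equation}

\subsection{Irreducible factors}
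\label{ss.if}
The logarithmic Mahler measure of a nonzero polynomial $P$ is $m(P):=\int\log|P|$. It is additive over products. If $P$ has leading coefficient $\gamma$ and roots $z$, repeated according to their multiplicities, Jensen's formula reads
\begin{equation}
\label{e.j}
m(P)=\log|\gamma|+\sum_z\log\max\{1,|z|\}.
\end{equation}
Thus $m(P)\ge0$ for every nonzero $P$ in $\Z[x]$. Since $|E|\le n$ on the unit circle,
\begin{equation}
\label{e.m}
0\le m(E)\le\log n.
\end{equation}

We normalize the irreducible factors of $E$ in $\Z[x]$ so that their constant terms are positive. The cyclotomic ones then have constant term $1$. By unique factorization, the left side of every map with spectrum $E$ can be written as
\begin{equation}
\label{e.d}
A=R\,C.
\end{equation}
Here $R$ is the product of some of the $k(E)$ noncyclotomic factors, and $C$ is a product of cyclotomic polynomials. There are at most $2^{k(E)}$ possibilities for $R$.

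We use the following theorem of Dobrowolski (1979). For every $G\ge16$ and every irreducible $P$ in $\Z[x]$ of degree at most $G$, which is neither $\pm x$ nor, up to sign, cyclotomic,
$$
m(P)\ge c\left(\frac{\log\log G}{\log G}\right)^3.
$$
This includes the prime constants, for which $m(P)\ge\log2$. Lehmer's conjecture asserts that $m(P)\ge c$ for all such polynomials, regardless of their degrees. With (\ref{e.m}), we obtain the next lemma.

\begin{lemma}
\label{l.k}
If $G\ge\max\{N,16\}$, then $k(E)\le c\,\log n\,(\log G/\log\log G)^3$. Under Lehmer's conjecture, $k(E)\le c\log n$.
\end{lemma}

\subsection{Cyclotomic products}
For a complex number $z$, let $\tilde z:=z$ if $|z|\le1$ and $\tilde z:=1/\bar z$ otherwise. On the unit circle, $\log|x-z|$ and $\log|1-\tilde z/x|$ differ by a constant. Expanding the latter logarithm in a series yields, for every nonzero polynomial $P$ with roots $z$ and every $j\ge1$,
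\begin{equation}
\label{e.f}
\int\varphi_j\log|P|=-\frac1j\sum_z\mathrm{Re}(\tilde z^j).
\end{equation}
When $|z|=1$, the expansion converges in mean square, which is enough.

\begin{lemma}
\label{l.c}
Let $C=1+c_1x+c_2x^2+\cdots$ be a product of cyclotomic polynomials, and let $\lambda_j(C):=(\log C)[j]$ for $j\ge1$.

\textbf{\em (1)}
One has $\lambda_j(C)=c_j+\rho_j$, where $\rho_j$ depends only on $c_1,\ldots,c_{j-1}$, namely
$$
\rho_j:=\bigl(\log(1+c_1x+\cdots+c_{j-1}x^{j-1})\bigr)[j].
$$

\textbf{\em (2)}
One has $\lambda_j(C)=\int\varphi_j\log|C|$.
\end{lemma}

\begin{pf}{Proof}
The quotient of $C$ by $1+c_1x+\cdots+c_{j-1}x^{j-1}$ is $1+c_jx^j+O(x^{j+1})$. Taking logarithms gives (1).

Next, $C=\prod_z(1-x/z)$, hence $\lambda_j(C)=-j^{-1}\sum_zz^{-j}$. The roots have modulus $1$ and are permuted by complex conjugation. This number is therefore the right-hand side of (\ref{e.f}), which gives (2).
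\end{pf}

\section{Number of maps in the general case}
\label{s.nm}

\subsection{A dominating weight}
Let $L:=\log n$. On the unit circle, outside the finite set of the zeros of $E$, define
$$
w:=\log n-\log|E|.
$$
This function depends only on the data. It is nonnegative, and $\int w\le L$ by (\ref{e.m}). We work in the real Hilbert space with inner product
$$
\langle f,g\rangle:=\int f\,g\,w.
$$
In this space, $\|\varphi_j\|^2\le4L$ for every $j$.

Let $(A,B)$ be a map with spectrum $E$. Since $A$ and $B$ have nonnegative coefficients, the functions
$$
w_A:=\log A(1)-\log|A|,\qquad w_B:=\log B(1)-\log|B|
$$
are nonnegative on the unit circle. Their sum is $w$. Hence there is a function $\sigma_A$ such that, almost everywhere,
\begin{equation}
\label{e.sig}
w_A=\sigma_A\,w,\qquad0\le\sigma_A\le1.
\end{equation}
In particular, $\|\sigma_A\|^2\le L$.

\subsection{Short descriptions}
Let $\cq$ be the set of the trigonometric polynomials
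$$
p=\frac1{16L}\sum_{i=1}^J\varepsilon_i\,\varphi_{j_i},
\qquad 0\le J\le64L^2,\quad\varepsilon_i\in\{-1,+1\},\quad j_i\in S.
$$
Each of them is described by a word of length $\lfloor64L^2\rfloor$ on an alphabet of $2|S|+1\le2n$ letters, one letter being a blank. Hence
\begin{equation}
\label{e.q}
|\cq|\le(2n)^{64L^2}.
\end{equation}

\begin{lemma}
\label{l.p}
For every function $\sigma$ with $\|\sigma\|^2\le L$, there is some $p$ in $\cq$ such that $|\langle\sigma-p,\varphi_j\rangle|\le1/4$ for every $j$ in $S$.
\end{lemma}

\begin{pf}{Proof}
Start from $p=0$. As long as some $j$ in $S$ violates the inequality, let $\varepsilon$ be the sign of $\langle\sigma-p,\varphi_j\rangle$ and add $\varepsilon\varphi_j/(16L)$ to $p$. This decreases $\|\sigma-p\|^2$ by
$$
\frac{2\,|\langle\sigma-p,\varphi_j\rangle|}{16L}-\frac{\|\varphi_j\|^2}{(16L)^2}
\ge\frac1{32L}-\frac1{64L}=\frac1{64L}.
$$
The initial value of $\|\sigma-p\|^2$ is at most $L$, so the procedure stops after at most $64L^2$ steps.
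\end{pf}

For $R$ as in (\ref{e.d}), $p$ in $\cq$ and $j$ in $S$, we define the prediction
\begin{equation}
\label{e.pred}
\widehat\lambda_j(R,p):=-\int\varphi_j\,(p\,w+\log|R|).
\end{equation}

\begin{proposition}[General case]
\label{p.pred}
Let $(A,B)$ be a map with spectrum $E$, and write $A=RC$ as in (\ref{e.d}). There is some $p$ in $\cq$ such that
$$
|\lambda_j(C)-\widehat\lambda_j(R,p)|\le1/4\quad\mbox{for every $j$ in $S$.}
$$
The pair $(R,p)$ determines the map $(A,B)$.
\end{proposition}

\begin{pf}{Proof}
By (\ref{e.sig}),
$$
\log|C|=\log A(1)-\sigma_A\,w-\log|R|.
$$
Since $\int\varphi_j=0$ for $j\ge1$, part (2) of lemma~\ref{l.c} gives
$$
\lambda_j(C)-\widehat\lambda_j(R,p)=-\langle\sigma_A-p,\varphi_j\rangle.
$$
The first assertion follows from lemma~\ref{l.p}.

Assume that two different maps, with left sides $RC$ and $RC'$, admit the same pair $(R,p)$. A map is determined by its left side and its spectrum, so $C\ne C'$. Let $j\ge1$ be the first index such that $C[j]\ne C'[j]$. Since $R(0)\ne0$, the coefficients of $x^j$ in $RC$ and $RC'$ differ. One of them is nonzero, hence $j$ belongs to $S$ by (\ref{e.s}).

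By part (1) of lemma~\ref{l.c}, the difference $\lambda_j(C)-\lambda_j(C')$ equals $C[j]-C'[j]$, which is a nonzero integer. This is impossible, because both numbers lie within $1/4$ of $\widehat\lambda_j(R,p)$.
\end{pf}

\begin{pf}{Proof of theorem~\ref{t.g}, part (1), and of corollary~\ref{c.l}}
By proposition~\ref{p.pred}, $s(E)$ is at most the number of pairs $(R,p)$, hence at most $2^{k(E)}|\cq|$. It remains to use (\ref{e.q}) and, for the corollary, the second assertion of lemma~\ref{l.k}.
\end{pf}

\section{Reconstruction in the general case}
\label{s.r}

In this section, polynomial time means time polynomial in $n$ and $N$. We rely on two classical algorithms. An integer polynomial can be factored over the rationals in time polynomial in its degree and in the bit size of its coefficients (Lenstra et al.\ 1982). Its complex roots can be approximated within $2^{-b}$ in time polynomial in the same quantities and in $b$; see Pan (2002).

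\subsection{Computing the predictions}
We first factor $E$. Its content is at most $n$ and is factored by trial division. An irreducible factor is cyclotomic if and only if it divides $x^q-1$ for some $q\le2N^2$, which is tested directly. We can then run through all the pairs $(R,p)$.

Fix such a pair. Since $\varphi_i\varphi_j=\varphi_{i+j}+\varphi_{|i-j|}$, the prediction (\ref{e.pred}) is an explicit linear combination of $\log n$ and of the integrals
$$
\int\varphi_i\log|E|,\qquad\int\varphi_i\log|R|,\qquad0\le i\le2N.
$$
The sum of the absolute values of its coefficients is $O(L)$. By (\ref{e.j}) and (\ref{e.f}), each of these integrals is a function of the roots of $E$ or $R$, Lipschitz with an absolute constant in each root. We can therefore compute in polynomial time rational numbers $\widetilde\lambda_j$ such that
$$
|\widetilde\lambda_j-\widehat\lambda_j(R,p)|\le1/8\quad\mbox{for every $j$ in $S$.}
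$$

\subsection{Decoding}
For $j=1,\ldots,N$ in turn, we define a number $c_j$ as follows.
\begin{enumerate}
\item If $j$ is in $S$, compute $\rho_j$ from $c_1,\ldots,c_{j-1}$ as in lemma~\ref{l.c}, and let $c_j$ be an integer nearest to $\widetilde\lambda_j-\rho_j$.
\item If $j$ is not in $S$, let $c_j$ be the unique number for which the coefficient of $x^j$ in $R\cdot(1+c_1x+\cdots+c_jx^j)$ vanishes.
\item If $c_j$ is not an integer, or if $|c_j|>2^N$, abandon the pair $(R,p)$.
\end{enumerate}
The third rule keeps the bit sizes of all the numbers polynomial. At the end, let $A:=R\cdot(1+c_1x+\cdots+c_Nx^N)$. If $A$ divides $E$ in $\Z[x]$ and $(A,E/A)$ is a map, we output it.

\begin{pf}{Proof of theorem~\ref{t.g}, parts (2) and (3)}
Each pair $(R,p)$ is processed in polynomial time, and every output is a map with spectrum $E$.

Conversely, consider a map with left side $RC$, and the polynomial $p$ given by proposition~\ref{p.pred}. We check by induction on $j$ that the decoding of $(R,p)$ yields $c_j=C[j]$. If $j$ is in $S$, then $\widetilde\lambda_j-\rho_j$ lies within $3/8$ of the integer $\lambda_j(C)-\rho_j=C[j]$. If $j$ is not in $S$, the claim follows from (\ref{e.s}). The pair is never abandoned, because $C$ has at most $N$ roots, all of modulus $1$, so that its coefficients are at most $2^N$ in absolute value.

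Thus every map is output, and repetitions can be removed by sorting. This proves (2). Part (3) follows from (1), (2) and lemma~\ref{l.k}.
\end{pf}

\begin{rbox}
Positivity of the coefficients was used only to bound $|A|$ and $|B|$ on the circle and to locate the exponents of $A$. Let $E$ be any polynomial in $\Z[x]$ with $E(0)\ne0$, let $H\ge2$, and consider the factorizations $E=AB$ in $\Z[x]$ such that $|A|\le H$ and $|B|\le H$ on the unit circle. Up to signs, the proofs above apply with $H$ in place of $A(1)$ and $B(1)$, with $H^2$ in place of $n$, and with $S=\{1,\ldots,N\}$. Hence all these factorizations can be listed in time $\exp(O(\log^4(NH)))$.
\end{rbox}

\section{Number of maps in the homogeneous case}
\label{s.hc}

We look for maps with spectrum $E_M$ whose left side is a product
$$
A=(1+x^{a_1})(1+x^{a_2})\cdots(1+x^{a_r}),
$$
where the exponents $a_\ell$ increase rapidly. The difficulty is to keep the coefficients of $E_M/A$ nonnegative. Each division by $1+x^{a_\ell}$ creates oscillations and amplifies the existing ones. We show that, for at least half of the choices of $a_\ell$, the oscillations remain smaller than the linear growth of the coefficients of $E_M$.

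\subsection{Parameters}
\label{ss.par}
Throughout this section, $y$ is a sufficiently large integer. Let $\cp$ be the set of the primes in $(y/2,y]$. By the prime number theorem, $|\cp|\ge y/(3\log y)$ and the product of these primes is at most $\ee^y$. Let
$$
u:=\left\lfloor\frac{\log y}{3\log\log y}\right\rfloor,\qquad K:=y^u,\qquad r:=\left\lfloor\frac y{\log y}\right\rfloor,
$$
and let $\cg$ be the set of the products of $u$ distinct elements of $\cp$. Every $g$ in $\cg$ is odd and satisfies
\begin{equation}
\label{e.g}
K/y\le K/2^u\le g\le K.
\end{equation}
Furthermore,
\begin{equation}
\label{e.card}
|\cg|\ge\left(\frac{|\cp|}u\right)^u\ge\frac K{(3u\log y)^u}\ge\frac K{(\log y)^{2u}}\ge\frac Ky.
\end{equation}
Let $\Lambda$ be the power of $2$ such that $y^3\le\Lambda<2y^3$, and set
$$
M:=\Lambda^{r+1}\prod_{\pi\in\cp}\pi.
$$
Then $\log M\le5y$.

To a sequence $g_1,\ldots,g_r$ of elements of $\cg$, we associate the exponents $a_\ell:=\Lambda^\ell g_\ell$ and the product $A$ above. With $\alpha_\ell:=\Lambda^\ell K$ for $\ell\ge0$, the bounds (\ref{e.g}) read
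$$
\alpha_\ell/y\le a_\ell\le\alpha_\ell.
$$
In particular $a_{\ell+1}\ge y^2a_\ell$. Hence the coefficients of $A$ are $0$ or $1$, and different sequences give different polynomials $A$.

Each $2a_\ell$ divides $M$. The roots of $1+x^{a_\ell}$ are simple, and the power of $2$ in their multiplicative order is exactly $2\Lambda^\ell$. So the roots of $A$ are distinct $M$th roots of unity, different from $1$. It follows that $B:=E_M/A$ belongs to $\Z[x]$.

\subsection{Oscillations}
For $0\le\ell\le r$, let
$$
F_\ell(x):=\frac1{(1-x)^2}\prod_{i=1}^\ell\frac2{1+x^{a_i}}.
$$
Its decomposition into partial fractions is
\begin{equation}
\label{e.pf}
F_\ell(x)=\frac1{(1-x)^2}+\frac{\beta_\ell}{1-x}+\sum_\zeta\frac{\gamma_\ell(\zeta)}{1-x/\zeta},
\qquad\beta_\ell:=\frac12\sum_{i=1}^\ell a_i\le\alpha_\ell,
\end{equation}
where $\zeta$ runs over the roots of $1+x^{a_1},\ldots,1+x^{a_\ell}$. We measure the size of the oscillations by
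$$
\nu_\ell:=\sum_\zeta|\gamma_\ell(\zeta)|.
$$
Thus $\nu_0=0$. We say that $g_1,\ldots,g_\ell$ is \emph{admissible} if $\nu_i\le2\alpha_i$ for every $i\le\ell$. In that case (\ref{e.pf}) gives
\begin{equation}
\label{e.lin}
|F_\ell[t]-(t+1)|\le3\alpha_\ell\quad\mbox{for every $t\ge0$.}
\end{equation}

\begin{lemma}
\label{l.sum}
Let $a\ge1$ be an integer, and let $\zeta$ and $\xi$ be complex numbers of modulus $1$ such that $\zeta^a\ne\xi$. Then
$$
\sum_{\omega^a=\xi}\frac1{|\zeta-\omega|}\le\frac a{|\zeta^a-\xi|}+\frac a2\,(1+\log a).
$$
\end{lemma}

\begin{pf}{Proof}
Order the roots $\omega_0,\ldots,\omega_{a-1}$ by increasing distance to $\zeta$. The first one satisfies $|\zeta^a-\xi|\le a\,|\zeta-\omega_0|$. The roots are spaced by the angle $2\pi/a$, so the angle between $\omega_i$ and $\zeta$ is at least $i\pi/a$. Hence $|\zeta-\omega_i|\ge2i/a$ for $i\ge1$. Summing the inverses gives the result.
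\end{pf}

\begin{proposition}
\label{p.adm}
Let $0\le\ell<r$ and let $g_1,\ldots,g_\ell$ be admissible. For at least half of the elements $g$ of $\cg$, the sequence $g_1,\ldots,g_\ell,g$ is admissible.
\end{proposition}

\begin{pf}{Proof}
Let $a:=\Lambda^{\ell+1}g$, so that $F_{\ell+1}=2F_\ell/(1+x^a)$. At an old pole $\zeta\ne1$, and at a new pole $\omega$ with $\omega^a=-1$, the coefficients of (\ref{e.pf}) become
$$
\gamma_{\ell+1}(\zeta)=\frac{2\gamma_\ell(\zeta)}{1+\zeta^a},
\qquad
\gamma_{\ell+1}(\omega)=\frac2a\,F_\ell(\omega).
$$
By (\ref{e.pf}),
$$
|F_\ell(\omega)|\le\frac1{|1-\omega|^2}+\frac{\alpha_\ell}{|1-\omega|}+\sum_\zeta\frac{|\gamma_\ell(\zeta)|}{|\zeta-\omega|}.
$$
We sum this over $\omega$. For the first term we use the classical identity $\sum_\omega|1-\omega|^{-2}=a^2/4$, and for the others lemma~\ref{l.sum} with $\xi=-1$. Adding the contribution of the old poles, we get
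\begin{equation}
\label{e.rec}
\nu_{\ell+1}\le\frac a2+(2+\log a)\,\alpha_\ell+
\sum_\zeta|\gamma_\ell(\zeta)|\left(\frac4{|1+\zeta^a|}+1+\log a\right).
\end{equation}

We now average over $g$. Fix an old pole $\zeta$, which is a root of $1+x^{a_i}$ for some $i\le\ell$. Then $\zeta^a=\eta^g$ with $\eta:=\zeta^{\Lambda^{\ell+1}}$. The order $q$ of $\eta$ divides $g_i$, so $q$ is odd and $q\le K$. Lemma~\ref{l.sum}, applied at the point $-1$ to the $q$th roots of unity, yields
$$
\sum_{g=1}^K\frac1{|1+\eta^g|}\le\left\lceil\frac Kq\right\rceil\frac q2\,(2+\log q)\le K\,(2+\log K).
$$
By (\ref{e.card}), the average of $1/|1+\zeta^a|$ over $g$ in $\cg$ is thus at most $y\,(2+\log^2y)$.

Recall that $a\le\alpha_{\ell+1}$, $\log a\le5y$ and $\nu_\ell\le2\alpha_\ell$. By (\ref{e.rec}), the average of $\nu_{\ell+1}$ is at most
$$
\frac{\alpha_{\ell+1}}2+(2+5y)\,\alpha_\ell+2\alpha_\ell\,\bigl(4y\,(2+\log^2y)+1+5y\bigr)
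\le\frac{\alpha_{\ell+1}}2+y^2\alpha_\ell\le\alpha_{\ell+1}.
$$
By Markov's inequality, $\nu_{\ell+1}\le2\alpha_{\ell+1}$ for at least half of the values of $g$.
\end{pf}

\subsection{Positivity}

\begin{proposition}
\label{p.pos}
If $g_1,\ldots,g_r$ is admissible, then $(A,B)$ is a map with spectrum $E_M$.
\end{proposition}

\begin{pf}{Proof}
We must show that $B[t]\ge0$ for every $t$. The polynomials $E_M$ and $A$ are palindromic, hence so is $B$. Since $\deg B<2M-1$, it is enough to consider $0\le t<M$. In this range $B[t]=2^{-r}F_r[t]$, because $B=2^{-r}(1-x^M)^2F_r$.

If $t<a_1$, then $B[t]=t+1$. Otherwise, let $\ell$ be the largest index such that $a_\ell\le t$. The factors $1+x^{a_i}$ with $i>\ell$ do not affect the coefficient of $x^t$. Expanding $1/(1+x^{a_\ell})$ therefore gives
$$
2^{\ell-1}B[t]=\sum_{0\le i\le t/a_\ell}(-1)^i\,F_{\ell-1}[t-ia_\ell].
$$
This sum has at most $2t/a_\ell$ terms. Let $v_i:=\max\{t+1-ia_\ell,0\}$, which vanishes for $i>t/a_\ell$. By (\ref{e.lin}),
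$$
\Bigl|2^{\ell-1}B[t]-\sum_{i\ge0}(-1)^iv_i\Bigr|\le\frac{6t\,\alpha_{\ell-1}}{a_\ell}\le\frac{6ty}\Lambda\le\frac t2.
$$
The differences $v_i-v_{i+1}$ are nonnegative and nonincreasing, so
$$
\sum_{i\ge0}(-1)^iv_i=\frac{v_0}2+\frac12\sum_{i\ge0}(-1)^i(v_i-v_{i+1})\ge\frac{t+1}2.
$$
Hence $B[t]>0$.
\end{pf}

\begin{pf}{Proof of theorem~\ref{t.h}}
By proposition~\ref{p.adm} and (\ref{e.card}), there are at least $(K/(2y))^r$ admissible sequences. By proposition~\ref{p.pos} and section~\ref{ss.par}, they give distinct maps with spectrum $E_M$. Therefore
$$
\log s(E_M)\ge r\,\bigl((u-1)\log y-\log2\bigr)\ge uy/2.
$$
Since $\log n=2\log M\le10y$, this gives $s(E_M)\ge n^{u/20}$, and also
$$
u\ge c\,\log\log n/\log\log\log n.
$$
Finally, $M\to\infty$ when $y\to\infty$, so the bound holds for infinitely many $M$. The last assertion of the theorem follows because $N=2M-2\le n$.
\end{pf}

\begin{thebibliography}{99}

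\bibitem{altw}
Richard Arratia, Eric S.\ Lander, Simon Tavar\'e, and Michael S.\ Waterman.
Genomic mapping by anchoring random clones: a mathematical analysis.
{\em Genomics\/} {\bf 11}, 806--827 (1991).

\bibitem{bc}
Johannes Bausch and Toby Cubitt.
The complexity of divisibility.
{\em Linear Algebra and its Applications\/} {\bf 504}, 64--107 (2016).

\bibitem{d}
Edward Dobrowolski.
On a question of Lehmer and the number of irreducible factors of a polynomial.
{\em Acta Arithmetica\/} {\bf 34}, 391--401 (1979).

\bibitem{fk}
Alan Frieze and Ravi Kannan.
Quick approximation to matrices and applications.
{\em Combinatorica\/} {\bf 19}, 175--220 (1999).

\bibitem{gr}
Joseph A.\ Gallian and David J.\ Rusin.
Cyclotomic polynomials and nonstandard dice.
{\em Discrete Mathematics\/} {\bf 27}, 245--259 (1979).

\bibitem{kr}
Ki Hang Kim and Fred W.\ Roush.
Factorization of polynomials in one variable over the tropical semiring.
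Preprint, arXiv:math/0501167 (2005).

\bibitem{lw}
Eric S.\ Lander and Michael S.\ Waterman.
Genomic mapping by fingerprinting random clones: a mathematical analysis.
{\em Genomics\/} {\bf 2}, 231--239 (1988).

\bibitem{l}
Derrick H.\ Lehmer.
Factorization of certain cyclotomic functions.
{\em Annals of Mathematics\/} {\bf 34}, 461--479 (1933).

\bibitem{lss}
Paul Lemke, Steven S.\ Skiena, and Warren D.\ Smith.
Reconstructing sets from interpoint distances.
In {\em Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, 597--631. Springer (2003).

\bibitem{lll}
Arjen K.\ Lenstra, Hendrik W.\ Lenstra, and L\'aszl\'o Lov\'asz.
Factoring polynomials with rational coefficients.
{\em Mathematische Annalen\/} {\bf 261}, 515--534 (1982).

\bibitem{lo}
Yuri V.\ Linnik and Iossif V.\ Ostrovskii.
{\em Decomposition of Random Variables and Vectors}.
American Mathematical Society (1977).

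\bibitem{nn}
Lee A.\ Newberg and Dalit Naor.
A lower bound on the number of solutions to the probed partial digest problem.
{\em Advances in Applied Mathematics\/} {\bf 14}, 172--183 (1993).

\bibitem{n}
Albert B.\ J.\ Novikoff.
On convergence proofs on perceptrons.
In {\em Proceedings of the Symposium on the Mathematical Theory of Automata\/} {\bf 12}, 615--622 (1962).

\bibitem{pan}
Victor Y.\ Pan.
Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding.
{\em Journal of Symbolic Computation\/} {\bf 33}, 701--733 (2002).

\bibitem{pev}
Pavel A.\ Pevzner.
{\em Computational Molecular Biology: An Algorithmic Approach}.
MIT Press (2000).

\bibitem{p}
Didier Piau.
Invariance principle for the coverage rate of genomic physical mappings.
Preprint, arXiv:math/0510036 (2005).

\bibitem{rs}
Joseph Rosenblatt and Paul D.\ Seymour.
The structure of homometric sets.
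{\em SIAM Journal on Algebraic and Discrete Methods\/} {\bf 3}, 343--350 (1982).

\bibitem{s}
Christopher J.\ Smyth.
On the product of the conjugates outside the unit circle of an algebraic integer.
{\em Bulletin of the London Mathematical Society\/} {\bf 3}, 169--175 (1971).

\end{thebibliography}
\end{document}
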